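\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title{Capillary flow through mean-convex singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
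We study mean curvature flow with prescribed contact angle $\theta\in(0,\pi)$ in an arbitrary smooth bounded domain of $\RR^{n+1}$. For $n\leq 4$ and every $\theta$, we prove that a singularity has a mean-convex neighborhood as soon as one of its tangent flows is a smooth strictly mean-convex shrinker of reflected density less than two. This covers the capillary cylinders of every acute angle. In all dimensions, we obtain the same conclusion for cylindrical singularities when $\theta$ is close to $\pi/2$. For all $n$ and $\theta$, we show that the level set flow cannot fatten while all singularities have such neighborhoods. This extends the well-posedness theory of Bao-Haslhofer from orthogonal to oblique contact, where reflection is not available.
\end{abstract}
\maketitle

\section{Introduction}

The interface of a drop in a container $\Omega\subset\RR^{n+1}$ meets the wall at an angle $\theta\in(0,\pi)$ determined by the materials. The gradient flow of the corresponding energy is mean curvature flow with contact angle $\theta$, or \emph{capillary flow} for short. The case $\theta=\pi/2$ is the free boundary flow. For every angle, the flow can be continued past singularities as a level set flow, by work of Barles \cite{Barles} and Ishii-Sato \cite{IshiiSato}. Level sets may fatten, however, and then the evolution of the interface is not unique.\\

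For closed hypersurfaces, cylindrical singularities do not cause fattening. Hershkovits-White \cite{HW} reduced this statement to the mean-convex neighborhood conjecture, which was proved for necks in \cite{CHH,CHHW} and in general by Bamler-Lai \cite{BL1,BL2}, in each case through a classification of ancient flows. Building on \cite{Edelen,Bao}, Bao-Haslhofer established both steps for $\theta=\pi/2$, first in convex domains \cite{BH1} and then in general domains \cite{BH2}. Uniqueness of half-cylindrical tangent flows was obtained by Ghosh \cite{Ghosh}.\\

The mean-convex neighborhood theorem of \cite{BH1,BH2} depends on the right angle: blowup limits are reflected across the wall and then identified by the theorem of Bamler-Lai. For $\theta\neq\pi/2$ the reflected flow has a crease, the singularity models are not round, and we know of no classification of ancient solutions. In this paper we prove mean-convex neighborhood and nonfattening theorems for oblique contact by a different method, which compares the flow with its own translates in time.

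\subsection*{Main results}

Let $\Omega\subset\RR^{n+1}$ be a smooth bounded domain, not necessarily convex, with inward unit normal $N$, and let $\theta\in(0,\pi)$. A \emph{smooth capillary flow} is a family of closed regions $K_t\subset\bar\Omega$ whose relative boundaries $M_t$ are smooth embedded hypersurfaces with $\partial M_t=M_t\cap\partial\Omega$, move with velocity $\vec H=-H\nu$, and satisfy
\begin{equation}
\nu\cdot N=\cos\theta\quad\text{on }\partial M_t.
\end{equation}
Here $\nu$ points out of $K_t$, and $H$ is the trace of $A=D\nu$.

Let $K$, with relative boundary $M$, be the initial slice of such a flow. By \cite{Barles,IshiiSato}, the problem
\begin{equation}\label{eq_ls}
v_t=|Dv|\Div\frac{Dv}{|Dv|}\ \text{ in }\Omega,\qquad -Dv\cdot N=\cos\theta\,|Dv|\ \text{ on }\partial\Omega
\end{equation}
obeys the comparison principle for bounded semicontinuous viscosity sub- and supersolutions, and has a unique continuous solution for any continuous initial data. We start from the signed distance to $M$, positive in $K$, and set $\KK=\{v\geq0\}$ and $\KK'=\{v\leq0\}$. From now on $K_t$ denotes the time slices of $\KK$. The \emph{level set flow} is $F_t(M)=\{v(\cdot,t)=0\}$. As in \cite{HW,Bao}, the \emph{outer flow} $M_t$ and the \emph{inner flow} $M'_t$ are the time slices of the boundaries of $\KK$ and $\KK'$ relative to $\bar\Omega\times(0,\infty)$.\\

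Singularity models live in $\HH=\RR^{n+1}$, or in a closed half-space $\HH$ with $0\in\partial\HH$. We call the nonempty relative boundary $\Sigma$ of a region $S\subset\HH$ a \emph{shrinker} if $\{\sqrt{-t}\,S\}_{t<0}$ is a smooth capillary flow. Write $F(E)=(4\pi)^{-n/2}\int_E e^{-|x|^2/4}d\mathcal H^n$. The \emph{density} of $\Sigma$ is $\Theta(\Sigma)=F(\Sigma)$ if $\HH=\RR^{n+1}$, and otherwise
\begin{equation}
\Theta(\Sigma)=2F(\Sigma)+2|\cos\theta|\,F(W),
\end{equation}
where $W=\partial\HH\setminus S$ for $\theta\leq\pi/2$ and $W=\partial\HH\cap S$ for $\theta>\pi/2$.

The basic examples are the \emph{capillary cylinders} $\Gamma^m_\theta\times\RR^{n-m}$, $1\leq m\leq n$, where $\Gamma^m_\theta\subset\RR^{m+1}_+$ is the convex rotationally symmetric cap of Proposition \ref{prop_caps}. We construct these caps for all $\theta\leq\pi/2$ if $m\leq5$, and for $\theta$ near $\pi/2$ if $m$ is arbitrary, and show that their density is less than $2$.

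\begin{definition}[singularities of mean-convex type]\label{def_type}
A point $X_0=(x_0,t_0)\in\bar\Omega\times(0,\infty)$ is \emph{modelled on} the shrinker $\Sigma$ if, along some sequence $\lambda_i\to\infty$, the parabolic dilates $\DD_{\lambda_i}(\KK-X_0)$ converge in $\{t<0\}$, locally smoothly and with multiplicity one, to $\{\sqrt{-t}\,S\}_{t<0}$. It is of \emph{mean-convex type} if $H>0$ on $\Sigma$ and $\Theta(\Sigma)<2$. Such a point is called \emph{cylindrical} if $\Sigma$ is a round cylinder or sphere in $\RR^{n+1}$, a capillary cylinder, or, for $\theta=\pi/2$, any half-cylinder.
\end{definition}

Our main theorem is the following.

\begin{theorem}[mean-convex neighborhoods]\label{thm_mcn}
Suppose that either
\begin{enumerate}[(a)]
\item $n\leq4$, the angle $\theta\in(0,\pi)$ is arbitrary, and $X_0$ is a singularity of mean-convex type, or
\item $n$ is arbitrary, $X_0$ is a cylindrical singularity, and $x_0\in\Omega$ or $|\theta-\pi/2|<\eta_n$, where $\eta_n>0$ depends only on $n$.
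\end{enumerate}
Then there is a $\delta>0$ such that
\begin{equation}\label{eq_mcn}
K_{t_2}\cap B(x_0,\delta)\subseteq K_{t_1}\setminus M_{t_1}\qquad\text{for }t_0-\delta^2<t_1<t_2<t_0+\delta^2.
\end{equation}
\end{theorem}

For bounded domains, \cite[Theorem 1.2]{BH1} and its extension in \cite{BH2} are the case $\theta=\pi/2$ of (b). Part (a) applies to the capillary cylinders of every acute angle. It does not require $\Sigma$ to be a cylinder or even convex, and its proof uses no classification of ancient flows and no uniqueness of tangent flows. The proof also controls the geometry near $X_0$. We write $P(X,r)=B(x,r)\times(t-r^2,t+r^2)$ and $P^-(X,r)=B(x,r)\times(t-r^2,t]$.

\begin{theorem}[local structure]\label{thm_structure}
In the setting of Theorem \ref{thm_mcn}, there are $\eps,\delta>0$ such that the following holds for $X\in\partial\KK\cap P(X_0,\delta)$.
\begin{enumerate}[(i)]
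\item If $X$ is regular, then $H(X)>0$, and in $P^-(X,\eps/H(X))$ the flow is smooth with $|A|\leq H(X)/\eps$.
\item If $X$ is singular, then it is of mean-convex type, along a subsequence of any given sequence $\lambda_i\to\infty$.
\end{enumerate}
\end{theorem}

Both theorems have \emph{mean-concave} counterparts with the same proof. In these, $S$ is exchanged with its complement, $\theta$ with $\pi-\theta$, and $t_1$ with $t_2$ in the inclusion \eqref{eq_mcn}.

To address uniqueness, let $T_{\mathrm{disc}}$ be the infimum of the times $t>0$ at which $M_t$, $M_t'$ and $F_t(M)$ do not all coincide.

\begin{theorem}[nonfattening for capillary flows]\label{thm_nonfat}
Let $n$ and $\theta$ be arbitrary. Then $T_{\mathrm{disc}}>0$. If $0<T\leq T_{\mathrm{disc}}$ is finite, and each singular point of the outer flow at time $T$ has a mean-convex neighborhood \eqref{eq_mcn} or a mean-concave one, then $T<T_{\mathrm{disc}}$.
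\end{theorem}

Together, Theorems \ref{thm_mcn} and \ref{thm_nonfat} give:

\begin{corollary}[capillary flow through singularities]
For $n\leq4$ and every $\theta$, the outer, inner and level set flows agree as long as all singularities are of mean-convex or mean-concave type. For every $n$ and $|\theta-\pi/2|<\eta_n$, they agree as long as all singularities are cylindrical, with either orientation.
\end{corollary}

We do not prove (a) in all dimensions, nor without the bound on the density. The bound serves to exclude higher multiplicity. The assumption $n\leq4$ enters only through the flatness of stable capillary cones, due to Chodosh-Edelen-Li \cite{CEL} in dimension three and to the recent preprint of Wang-Zhang \cite{WZ} in dimension four. The proof of (a) works for any $n\leq6$ and $\theta$ for which this flatness holds up to dimension $n$. Singular minimizing capillary cones exist for $n\geq7$, see \cite{FTW}.

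\subsection*{Outline of the proofs}
We consider two kinds of defects of the flow. One is a point of space that lies outside the drop at some time and inside it at a later time. The other is a regular point that moves too slowly compared with its regularity scale. We show that every small defect near $X_0$ is preceded by a nearby defect of at least twice its size. Iterating this produces a defect in the tangent flow, which has none. The gradual improvement of monotonicity is in the spirit of Caffarelli's work on flat free boundaries \cite{Caffarelli}.

If the doubling fails, we obtain an ancient flow without large defects, and its blowdown is a smooth strictly mean-convex shrinker. To carry the strict monotonicity from the distant past to the present we prove a local avoidance principle for two weak capillary flows, modelled on Ilmanen's principle for flows without boundary (see \cite[Appendix C]{CCMS}). The contact angle creates an error term which a plain cutoff does not absorb, and we cancel it with a second, tilted cutoff. It then remains to bound the speed of monotone ancient flows from below. For (a) we use stability of static limits, as in White's theory of mean-convex flows \cite{White_size,White_nature}. For (b) we perturb from the theorem of Bamler-Lai.

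Theorem \ref{thm_nonfat} follows the interpolation scheme of \cite{HW,BH1}. The new step is a correction of the defining function, after which all its level sets meet the wall at exactly the angle $\theta$.

\section{Mean-convex neighborhoods for capillary flows}

We begin with some background. Put $\sigma=|\cos\theta|$. Let $d$ be the signed distance to the wall $\partial\Omega$, positive in $\Omega$, and let $N=Dd$. A domain is \emph{$\kappa$-flat} if $d$ is smooth with $|D^2d|+|D^3d|\leq\kappa$ on $\{|d|<1/\kappa\}$. Large dilates of $\Omega$ have this property. Points of $\partial M_t$ are called \emph{contact points}, and $\nn$ is the outward conormal there.

A closed spacetime set $\KK$ is a \emph{$\theta$-subsolution} if its indicator function is a viscosity subsolution of \eqref{eq_ls}. Equivalently, whenever the restriction of a $C^2$ function $\varphi$ to $\KK\cap\{t\leq t_1\}$ has a local maximum at $(x,t_1)$, at least one of the following holds there:
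\begin{align}
&\varphi_t\geq\tr_{\nu^\perp}D^2\varphi\ \text{ for some unit vector $\nu$ with }D\varphi=|D\varphi|\nu,\label{eq_sub1}\\
&x\in\partial\Omega\ \text{ and }\ D\varphi\cdot N\leq\cos\theta\,|D\varphi|.\label{eq_sub2}
\end{align}
This property passes to local Hausdorff limits. We represent the outer flow by the pair $(\KK,\LL)$, where $\LL$ is the closure of the complement of $\KK$. The set $\KK$ is a $\theta$-subsolution, and $\LL=\lim_{s\downarrow0}\{v\leq-s\}$ is a $(\pi-\theta)$-subsolution.

For this pair and its limits we write $\MM=\KK\cap\LL$. A point $X\in\MM$ is \emph{regular} if, in a full spacetime neighborhood, $\KK$ is a smooth capillary flow and $\LL$ is the closure of its complement. The \emph{regularity scale} $R(X)$ is the supremum of all $r$ such that $\MM\cap P^-(X,r)$ consists of regular points with $|A|\leq1/r$, where $P^-(X,r)$ must lie in the time interval of the flow. At singular points $R=0$.

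\subsection{Capillary cylinders}
We first construct the cross-sections $\Gamma_\theta^m$ and estimate their density. For $\theta=\pi/3$, such caps are the halves of the shrinking lenses in \cite{lens,BHM}.

\begin{proposition}[shrinking caps]\label{prop_caps}
Suppose that $m\leq5$ and $0<\theta\leq\pi/2$, or that $|\theta-\pi/2|$ is small depending on $m$. Then there is a compact, strictly convex, rotationally symmetric shrinker $\Gamma^m_\theta\subset\RR^{m+1}_+$ with angle $\theta$ and $\Theta(\Gamma^m_\theta)<2$. As $\theta\to\pi/2$, it converges smoothly to the hemisphere of radius $\sqrt{2m}$.
\end{proposition}

\begin{proof}
On the hemisphere the linearized operator is $\Delta+1$ with Neumann condition. It is invertible, since $l(l+m-1)\neq2m$ for all integers $l\geq0$. The density of the hemisphere is at most $\sqrt{2\pi/e}<7/4$ by \cite{Stone}. So the implicit function theorem covers $\theta$ near $\pi/2$.

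Now let $m\leq5$. A radial graph $w(r)$ solves the shrinker equation if
\begin{equation}\label{eq_ode}
w''=-(1+w'^2)\left(\beta w'+\tfrac w2\right),\qquad\beta=\tfrac{m-1}r-\tfrac r2.
\end{equation}
Take $w(0)=a$ and $w'(0)=0$. As $a\to0$, the quotient $w/a$ converges to the solution of the linearized equation, a power series in $r^2$ whose nonconstant terms have negative coefficients. Hence there is a maximal interval $(0,a_*)\subseteq(0,\sqrt{2m})$ of values $a$ for which $w$ reaches zero with finite slope, say at $r=\varrho(a)$ and with angle $\theta(a)$. Moreover, $\theta(a)\to0$ and $\Theta\to2$ as $a\to0$.

Write $-w'=\tan\alpha$, let dots denote arclength derivatives, and put $k=\dot\alpha$ and $g=r\cos\alpha-w\sin\alpha$. Then
\begin{equation}
\dot k=\tfrac12kg-(m-1)\tfrac{\cos\alpha}r\left(k-\tfrac{\sin\alpha}r\right),
\end{equation}
so $k$ stays positive. At a zero of $g$ with $r>0$ we have $\dot g=m-(r^2+w^2)/2$, and this is nonzero because the curve is not the circle of radius $\sqrt{2m}$. Also $\dot g(0)>0$ and $g(\varrho)>0$. Since $g>0$ on $(0,\varrho]$ for small $a$, the same is therefore true for all $a<a_*$. With $\tau=kr/\sin\alpha$, we obtain
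\begin{equation}
(\log(k\sin\alpha))^{\textstyle\cdot}=\tfrac g2+\tfrac{\cos\alpha}r\left(\tau+\tfrac{m-1}\tau-(m-1)\right)>0,
\end{equation}
where we used $m\leq5$. Thus $q=2k\sin\alpha/|\beta'|$ is increasing in $r$.

Since $ww''-w'^2<0$, we can write $\partial_a(w,w')=\xi\,(w,w')+\zeta\,(w',w'')$, with $\xi(0)=1/a$ and $\zeta(0)=0$. Setting $Y=q\xi-\zeta$, the linearization of \eqref{eq_ode} becomes
\begin{equation}
\xi'=E|w'|Y,\qquad\zeta'=EwY,\qquad E=\frac{(1+w'^2)|\beta'w'|}{w'^2-ww''}>0.
\end{equation}
In particular $Y(0)=0$ and $Y'=q'\xi+E(q|w'|-w)Y$, where the last coefficient is negative near $r=0$. So $Y\geq0$ as long as $\xi>0$, and consequently $\xi\geq1/a$ and $\zeta\geq0$ on $[0,\varrho]$. Evaluating at $r=\varrho$ gives
\begin{equation}
\tfrac{d}{da}\varrho=-\zeta(\varrho)\leq0,\qquad\tfrac d{da}\log\tan\theta=\xi(\varrho)>0.
\end{equation}
As $a\to a_*$, the curves are convex and bounded, so they converge to a solution that reaches the wall. By maximality of $a_*$ its angle is $\pi/2$, and by \cite{Huisken} it is the hemisphere. Hence $\theta(a)$ increases from $0$ to $\pi/2$. Finally, each cap is a critical point of $F(\Sigma)+\cos\theta\,F(W)$, so that $d\Theta/d\theta=-2\sin\theta\,F(W)<0$. This gives $\Theta<2$.
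\end{proof}

\subsection{Structure of blowup limits}
We will approximate the outer flow by smooth flows of one dimension more. Therefore we first discuss limits of smooth flows, in arbitrary dimension. As in the stationary theory \cite{KT}, a smooth capillary flow carries the measures
\begin{equation}
\mu_t=\mathcal H^n\llcorner M_t+\sigma\,\mathcal H^n\llcorner W_t,
\end{equation}
where $W_t=\partial\Omega\setminus K_t$ if $\theta\leq\pi/2$, and $W_t=\partial\Omega\cap K_t$ otherwise. Set $\vec H=0$ on $W_t$, and let $T$ denote the tangent plane of $\mu_t$. If $D\phi$ and $V$ are tangent to the wall, and $\phi$ and $V$ have compact support, then the contributions of $M_t$ and $W_t$ along $\partial M_t$ cancel, and
\begin{equation}\label{eq_brakke}
\begin{gathered}
\frac d{dt}\int\phi\,d\mu_t=\int\big(\phi_t+\vec H\cdot D\phi-\phi|\vec H|^2\big)d\mu_t,\\
\int\Div_TV\,d\mu_t=-\int\vec H\cdot V\,d\mu_t.
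\end{gathered}
\end{equation}

We need a version of the reflected monotonicity formula of \cite{Edelen}. Fix $\ell\gg1$, and suppose $\Omega$ is $\kappa$-flat with $0\in\partial\Omega$. We use Fermi coordinates $(x',d)$ on $B_{10\ell}$, in which the metric is $o(1)$-close in $C^1$ to the standard one as $\kappa\to0$. For $Y=(y,s)$, let $|\cdot|_y$ be the norm given by the metric at $y$, let $\tau=s-t$, and set
\begin{equation}
\phi_Y(x,t)=\zeta(|x-y|_y/\ell)\,(4\pi\tau)^{-n/2}e^{-|x-y|_y^2/4\tau},
\end{equation}
where $\zeta$ is a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $\Phi_Y$ be the sum of $\phi_Y$ and its reflection under $d\mapsto-d$. Then $D\Phi_Y$ is tangent to the wall. If instead $B_{1/\kappa}\subset\Omega$, we use Euclidean coordinates and put $\Phi_Y=\phi_Y$.

\begin{lemma}[almost monotonicity]\label{lem_mono}
Given $C_1,\eta>0$, for all large $\ell$ there is a $\kappa>0$ with the following property. In either of the two situations above, consider a smooth capillary flow on $[-1,1]$ with $\mu_{-1}(B_r)\leq C_1r^n$ for $1\leq r\leq10\ell$. Then for $Y=(y,s)\in P(0,\kappa)$ with $y\in\bar\Omega$, and $-1\leq t<s$, we have
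\begin{equation}
\int\Phi_Y\,d\mu_t\leq\int\Phi_0\,d\mu_{-1}+\eta.
\end{equation}
\end{lemma}

\begin{proof}
The test function $(25\ell^2-|x|^2-3n(t+1))_+^3$ shows that $\mu_t(B_{3\ell})\leq C\ell^n$, with $C=C(n,C_1)$. Completing the square in \eqref{eq_brakke}, we see that $\frac d{dt}\int\Phi_Yd\mu_t$ is at most the sum, over the summands $\phi$ of $\Phi_Y$, of
\begin{equation}
\int\left(\phi_t+\tr_TD^2\phi+|(D\phi)^\perp|^2/\phi\right)d\mu_t.
\end{equation}
For the constant metric $|\cdot|_y$ and without the cutoff, the integrand vanishes \cite{Huisken}. The true metric has Christoffel symbols $o(1)$, and it differs from the constant one by $o(1)|x-y|$. On $\bar\Omega$, the distance $|x-y|$ is at most the distance from $x$ to the reflection of $y$. Derivatives of the cutoff contribute at most $C\ell^{-n-2}$ on $B_{3\ell}$. Hence, for any $s\geq-1/2$,
\begin{equation}\label{eq_mono}
\frac d{dt}\int\Phi_{(y,s)}\,d\mu_t\leq\frac{o(1)}{\sqrt\tau}\int\Phi_{(y,s+\tau)}\,d\mu_t+\frac C\ell.
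\end{equation}
The supremum $Z$ of $\int\Phi_{(y,s)}d\mu_t$ over $s\geq-1/2$ and $-1\leq t<\min\{s,1\}$ is finite, by smoothness. Integrating \eqref{eq_mono} gives $Z\leq C+o(1)Z$, so $Z\leq2C$. Integrating it once more, and using continuity in $Y$ at time $-1$, we obtain the assertion.
\end{proof}

Consider now smooth capillary flows $(\KK^j,\LL^j)$ with angles $\theta_j\to\theta$ and locally bounded mass, on time intervals exhausting $\RR$. Assume that their domains are $\kappa_j$-flat with $\kappa_j\to0$, and converge to $\HH$, which is a half-space or the whole space. Along a subsequence, the sets converge locally in the Hausdorff sense to a pair $(\KK,\LL)$, and $\mu^j_t\to\mu_t$ for all $t$. Let $\rho_X$ be the backward heat kernel centered at $X=(x,t)$, let $\tilde X$ be the reflection of $X$, and set
\begin{equation}
\Theta(X,r)=\int(\rho_X+\rho_{\tilde X})\,d\mu_{t-r^2},
\end{equation}
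omitting $\rho_{\tilde X}$ if there is no wall. Given $\Lambda<2$, we call the limit \emph{$\Lambda$-tame} if $\Theta(X,r)\leq\Lambda$ for all $X$ and $r$. By a diagonal argument, this class is compact and invariant under rescaling.

The compactness argument of \cite[Section 7]{Ilmanen} and \cite[Theorem 4.14]{Edelen} applies to tame limits, as follows. For almost every $t$, along a further subsequence, $\int|\vec H|^2d\mu^j_t$ is locally bounded. Testing the first variation of $M^j_t$ with a cutoff of $N$ then bounds $\mathcal H^{n-1}(\partial M^j_t)$ locally. By the compactness theorems for integral varifolds and for sets of finite perimeter, $\mu_t=\|V_t\|+\sigma\mathcal H^n\llcorner W_t$ with $V_t$ integral. Since $\Lambda<2$, the varifold $V_t$ has unit density almost everywhere and no mass on the wall. In the limit, \eqref{eq_brakke} holds with an inequality in the first line for $\phi\geq0$. The limiting $\vec H$ vanishes on the wall, and is perpendicular to $V_t$ by Brakke's theorem.

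Thus the double of $\mu_t$ is a rectifiable Brakke flow, integral if $\sigma=0$ or if there is no wall, and it obeys Huisken's monotonicity formula. We use the standard consequences of that formula \cite{White_strat}. The ratio $\Theta(X,r)$ decreases to a limit $\Theta(X)$ as $r\downarrow0$. Tangent flows and blowdowns (centered on the wall, if there is one) are self-similar for $t<0$. A tangent flow of such a flow at a negative time is, for $t<0$, a static stationary cone. A tangent flow of such a cone at $(x,-1)$ is invariant under translations in the direction $x$.

\begin{proposition}[local regularity]\label{prop_reg}
In a tame limit, every $X\in\MM$ satisfies $\Theta(X)\geq1$ if it lies in the interior, and $\Theta(X)\geq1+\sigma$ if it lies on the wall. If equality holds, then $X$ is regular, and near $X$ the convergence is smooth with multiplicity one. Equality holds whenever some tangent flow at $X$ has $\MM\cap\{t<0\}$ contained in a static hyperplane, respectively a static half-hyperplane with edge on the wall.
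\end{proposition}

\begin{proof}
Lemma \ref{lem_mono}, applied at small scales, shows:
\begin{itemize}
\item[$(*)$] if $X_j\to X$ and $r_j\to0$, then every limit of $\DD_{1/r_j}(\KK^j-X_j)$ has all its Gaussian ratios bounded by $\Theta(X)$.
\end{itemize}
A point $X\in\MM$ on the wall is a limit of contact points. Otherwise the $M^j_t$ would be flows without boundary near $X$, their limit would have ordinary Gaussian density at least $1$, and $\Theta(X)\geq2$. The lower bounds now follow from $(*)$ with $r_j\to0$ rapidly.

In the interior, the regularity assertion is White's theorem \cite{White_reg}, and we adapt its proof to the wall. Let $\Theta(X)=1+\sigma$, and let $R_j$ be the regularity scale of $\KK^j$ defined with $P$ in place of $P^-$. Suppose that $r_j=R_j(X_j)\to0$ for some contact points $X_j\to X$. By point selection we may assume that $R_j\geq r_j/2$ at all contact points in $P(X_j,\ell_jr_j)$, where $\ell_j\to\infty$. Consider a limit as in $(*)$, and a point $Y$ of it on the wall, such as the origin. Since $Y$ is a limit of contact points, the curvature is uniformly bounded in a neighborhood of $Y$ of definite size. By Schauder estimates for the oblique problem, a smooth capillary sheet passes through $Y$. There is no other sheet through $Y$, as each contributes at least $1$ to the density. Moreover $\Theta(Y,r)\equiv1+\sigma$, so before the time of $Y$ the limit equals its tangent flow at $Y$, a static half-hyperplane. The sheet has contact points for a definite time after $Y$, so by iteration the limit is a static half-hyperplane for all time. The convergence is thus smooth everywhere, which contradicts $R_j(X_j)=r_j$. Hence the curvature of $\KK^j$ is uniformly bounded near $X$, and again exactly one sheet passes through $X$.

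For the last assertion, the constancy theorem and $\Lambda<2$ show that the tangent flow is the (half-)hyperplane with multiplicity one. Its interior points are then regular, so it separates the two phases. If there is a wall, then $W_t$ is therefore half of it, and $\Theta(X)=1+\sigma$.
\end{proof}

The wall contributes at most $2\sigma<1+\sigma$ to the density. Hence $\MM$ is the spacetime support of the varifolds $V_t$, and the sets $\KK$ and $\LL$ share the scaling and translation symmetries listed above. We now return to the outer flow.

\begin{definition}[limit flows]
Fix $\Lambda<2$. A \emph{limit flow} is a pair $(\KK,\LL)$, consisting of a $\theta$-subsolution and a $(\pi-\theta)$-subsolution in $\HH\times\RR$ with $0\in\HH\subseteq\RR^{n+1}$, whose product with a line is a $\Lambda$-tame limit in $\RR^{n+2}$.
\end{definition}

\begin{proposition}[blowup limits]\label{prop_blowup}
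Suppose $X_0$ is modelled on $\Sigma$, and $\Theta(\Sigma)<\Lambda<2$. Then every sequence $\DD_{1/r_j}((\KK,\LL)-X_j)$, with $r_j\to0$ and $X_j$ in a small fixed neighborhood of $X_0$, subconverges to a limit flow. So does every sequence of limit flows whose angles converge in $(0,\pi)$. In both cases the convergence is smooth near regular points of the limit, and $R(Y_j)\to R(Y)$ whenever $\MM^j\ni Y_j\to Y$.
\end{proposition}

\begin{proof}
We restart the flow shortly before $t_0$, as in \cite{BH1}, and approximate by graphs, as in \cite{ES}. The local mass bound for $\sqrt{-t}\,\Sigma$ shows that $\Sigma$ has Euclidean area growth. Choose $C_1$ accordingly, and take $\ell$ and $\kappa$ from Lemma \ref{lem_mono} in dimension $n+1$, with $\eta=(\Lambda-\Theta(\Sigma))/2$. After translating $X_0$ to the origin and dilating by a single large $\lambda_i$, the domain is $\kappa$-flat and $K_{-1}$ is as close to $S$ in $B_{20\ell}$ as we wish.

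Choose a smooth function $v_*$ on $\bar\Omega$ with $\{v_*\geq0\}=K_{-1}$ and $Dv_*\neq0$ on $\{v_*=0\}\cap \bar B_{15\ell}$. The solution $v$ of \eqref{eq_ls} with $v(\cdot,-1)=v_*$ satisfies $\{v\geq0\}=\KK$ for $t\geq-1$. For $s,\eps>0$, modify $(v_*+s)/\eps$ in a thin layer along the wall, keeping its boundary values, so that its graph has contact angle $\theta$. This changes the function and the area of its graph arbitrarily little. By Guan's theorem \cite{Guan}, such a graph evolves by capillary flow in $\bar\Omega\times\RR$ for all time, remaining the graph of a function $w^\eps$, smooth for $t>-1$. By comparison and the method of relaxed limits \cite[Section 6]{CIL}, $\eps w^\eps\to v+s$ locally uniformly as $\eps\to0$.

Let first $\eps\to0$ and then $s\to0$. For $t>-1$, the regions below and above the graphs converge to $\KK\times\RR$ and $\LL\times\RR$. In $B_{12\ell}$, their initial measures converge to that of $K_{-1}\times\RR$. So Lemma \ref{lem_mono} gives $\int\Phi_Yd\mu_t\leq\Lambda$ for all $Y\in P(0,\kappa)$ and all sufficiently good approximations. The compactness statements follow by taking diagonal sequences. Proposition \ref{prop_reg} applies to every sufficiently fast diagonal sequence, which gives smooth convergence near regular points.

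In particular, $\liminf R(Y_j)\geq R(Y)$. Conversely, suppose $R(Y_j)\geq r$. Then each tangent flow at a point of $\MM\cap P^-(Y,r)$ is, for $t<0$, a union of static (half-)hyperplanes. There is only one of these since $\Lambda<2$. So the point is regular, and $R(Y)\geq r$.
\end{proof}

\subsection{A local avoidance principle}
The next estimate holds for all $n$ and $\theta$. In (ii), no lower bound for the distance is assumed on the lateral boundary.

\begin{proposition}[local avoidance]\label{prop_avoid}
There are $\ell,\kappa,c>0$, depending only on $n$ and $\theta$, such that the following holds. Let $\Omega$ be $\kappa$-flat with $0\in\bar\Omega$. Let $\KK$ be a $\theta$-subsolution and $\LL$ a $(\pi-\theta)$-subsolution, on an open time interval containing $[-1,0]$.
\begin{enumerate}[(i)]
\item If $K_{-1}\cap\bar B_\ell=\emptyset$, then $K_t\cap B_1=\emptyset$ for $t\in[-1,0]$. The same is true for $\LL$.
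\item If $\KK$ and $\LL$ are disjoint in $\bar B_\ell\times[-1,0]$, then for $t\in[-1,0]$,
\[
\dist(K_t\cap B_1,L_t\cap B_1)\geq c\min\{1,\dist(K_{-1}\cap\bar B_\ell,L_{-1}\cap\bar B_\ell)\}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
For a large constant $\lambda=\lambda(n,\theta)$ and $t\in[-1,0]$, set
\begin{equation}
\psi(z,t)=2-|z|^2-(2n+1)t,\qquad\chi=\psi+\lambda d.
\end{equation}
If $d(0)>\sqrt{2n+3}+1$, we replace $d$ and $N$ by $0$, and no point of the wall occurs below. In either case we can choose $\ell=\ell(n,\lambda)$ so that $\psi,\chi<0$ outside $B_{\ell-1}$. Constants $C_0$ depend only on $n$ and $\theta$, while constants $C$ may also depend on $\lambda$. We choose $\kappa$ after $\lambda$. Note that $|D\psi|\leq C_0$ where $\psi\geq0$.

If (i) fails, then $\chi$ has a positive maximum on $\KK\cap(\bar B_\ell\times[-1,0])$ at some time $t>-1$. There $\chi_t<-2n-C\kappa\leq\tr_{\nu^\perp}D^2\chi$ for every unit vector $\nu$. If the point is on the wall, then $\psi>0$, so $D\chi\cdot N>\sigma|D\chi|$ for $\lambda$ large. Thus both \eqref{eq_sub1} and \eqref{eq_sub2} fail, a contradiction.

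For (ii), put $\gamma=(1-\sigma)/2$, and for $\delta>0$ define
\begin{equation}
\begin{gathered}
r=\delta\left((1-\gamma)\psi_+^3+\gamma\chi_+^3\right),\qquad s=\delta\cos\theta\,\psi_+^3,\\
G(x,y,t)=|y-x+sN|-r,
\end{gathered}
\end{equation}
where $r,s,N$ are evaluated at $z=(x+y)/2$. Since $r-|s|\geq\gamma\delta$ for $z\in B_1$, it suffices to show that $G>0$ for $x\in K_t\cap\bar B_\ell$ and $y\in L_t\cap\bar B_\ell$, if $\delta$ is a small multiple of the minimum in (ii). This is true for $\delta=0$. If it fails, we decrease $\delta$ until the minimum of $G$ is exactly zero, and work at a point where it is attained.

There $r>0$ by disjointness, and $|y-x|\leq2r\leq C\delta$. Hence $t>-1$ and $x,y\in B_\ell$. Since $d(z)\geq-r$, we have $\psi-\chi\leq C\delta\max\{\psi,\chi\}$. So $\chi>0$ and $\psi\leq2\chi$, and $r$ is comparable to $\delta\chi^3$. Freeze the unit vector $\nu=(y-x+sN)/r$, and consider the following function of $(z,t)$:
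\begin{equation}
J=r-sN\cdot\nu=\delta\left(a\psi_+^3+\gamma\chi^3\right),\qquad a=1-\gamma-\cos\theta\,N\cdot\nu.
\end{equation}
Here $\gamma\leq a\leq2$ and $|Da|+|D^2a|\leq C\kappa$. With $e=DJ$, we have $|e|\leq C\delta\chi^2$, $|D^2J|\leq C\delta\chi$, and
\begin{equation}
p:=-D_xG=\nu+\tfrac e2,\qquad q:=D_yG=\nu-\tfrac e2.
\end{equation}

We first rule out the boundary alternative \eqref{eq_sub2}. Suppose $x$ or $y$ is on the wall, and put $b=\nu\cdot N(z)-s/r$. Up to errors $O(\kappa r^2)$, we have $d(y)=d(z)+rb/2$ and $d(x)=d(z)-rb/2$. Hence $|\psi-\chi|\leq Cr(|b|+\kappa r)$. For $\delta$ small, this gives $\psi>0$ and
\begin{equation}
|s/r-\cos\theta|\leq C|\psi-\chi|/\chi\leq\tfrac12|b|+\kappa r.
\end{equation}
If $x\in\partial\Omega$, then $d(y)\geq0$ yields $b\geq-C\kappa r$, and so $\nu\cdot N(x)\geq\cos\theta-C\kappa r$. Likewise, $\nu\cdot N(y)\leq\cos\theta+C\kappa r$ if $y\in\partial\Omega$. Furthermore, $|e-3\gamma\lambda\delta\chi^2N|\leq C_0\delta\chi^2$, so $e\cdot N-\sigma|e|\geq\delta\chi^2$ for $\lambda$ large. For $\kappa$ small we conclude that
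\begin{equation}
p\cdot N>\cos\theta\,|p|\ \text{ if }x\in\partial\Omega,\qquad -q\cdot N>\cos(\pi-\theta)|q|\ \text{ if }y\in\partial\Omega.
\end{equation}

Thus \eqref{eq_sub1} is in force at both points, and the theorem on sums gives
\begin{equation}\label{eq_sums}
G_t\leq\sum_{i=1}^nD^2G\big((u_i,v_i),(u_i,v_i)\big)
\end{equation}
for all orthonormal bases $u_i$ of $p^\perp$ and $v_i$ of $q^\perp$. In detail, make the minimum strict, give $y$ its own time $t'$, and add $k(t-t')^2+k(t-t_1)_+^3$, where $t_1$ is the time of the minimum. Then apply \cite[Theorem 3.2]{CIL} to the zero functions on the locally compact sets $\KK$ and $\LL$, and let $k\to\infty$.

Let $v_i$ be the reflection of $u_i$ across the hyperplane orthogonal to $p/|p|+q/|q|=2\nu+O(|e|^2)$. Let $\Pi$ be the projection onto $\nu^\perp$, and put $w_i=(u_i+v_i)/2$. Then $|\Pi(v_i-u_i)|\leq C|e|^3$ and $\sum w_i\otimes w_i=\Pi+O(|e|)$. The $i$-th term in \eqref{eq_sums} equals
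\begin{equation}
\tfrac1r\left|\Pi\left(v_i-u_i+D_{w_i}(sN)\right)\right|^2-D^2J(w_i,w_i).
\end{equation}
Since $G_t=-J_t$ and $|Ds|^2/r\leq C_0\delta\psi_+$, we infer that
\begin{equation}\label{eq_upper}
\tr_{\nu^\perp}D^2J-J_t\leq C_0\delta\psi_+|\Pi N|^2+C(\kappa+\delta)\delta\chi^2.
\end{equation}
On the other hand, differentiating $J$ and using $D\chi-D\psi=\lambda N$, we get
\begin{align}
\tr_{\nu^\perp}D^2J-J_t&\geq(3\gamma-C\kappa)\delta\chi^2+6\gamma\delta\left(\psi_+|\Pi D\psi|^2+\chi|\Pi D\chi|^2\right)\nonumber\\
&\geq(3\gamma-C\kappa)\delta\chi^2+\gamma\lambda^2\delta\psi_+|\Pi N|^2.
\end{align}
If $\gamma\lambda^2\geq C_0$, and $\kappa$ and $\delta$ are small, this contradicts \eqref{eq_upper}.
\end{proof}

\subsection{Monotone limit flows}
A \emph{crossing} of length $h>0$ is a segment $\{x\}\times[t-h,t]$ with $(x,t)\in\KK$ and $(x,t-h)\in\LL$. We say it is \emph{based} at $(x,t)$. The inclusion \eqref{eq_mcn} says exactly that $P(X_0,\delta)$ contains no crossing. Every crossing meets $\MM$. It cannot do so only in regular points with $H>0$, because at such a point the segment passes from $\KK\setminus\LL$ to $\LL\setminus\KK$.

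We call a limit flow \emph{flat} if $R\equiv\infty$ on $\MM$, and \emph{asymptotically mean-convex} if one of its blowdowns is given for $t<0$ by a smooth shrinker with $H>0$. For $\eps>0$, consider the condition
\begin{equation}\label{eq_large}
HR\geq\eps\quad\text{at all points of $\MM$ with $t<0$ and }2<R<\infty.
\end{equation}

\begin{lemma}[blowdowns]\label{lem_blowdown}
A limit flow with $\MM\neq\emptyset$ that satisfies \eqref{eq_large} is flat or asymptotically mean-convex.
\end{lemma}

\begin{proof}
By continuity of $R$, any blowdown satisfies $HR\geq\eps$ wherever $t<0$ and $0<R<\infty$, and so do its tangent flows at negative times. Suppose the blowdown has a singular point with $t<0$. A tangent flow there is a static cone with singular vertex, by Proposition \ref{prop_reg}. Almost every point of this cone has density one and is thus regular, with $H=0$ and $R<\infty$. This is a contradiction, so the blowdown is a smooth shrinker. If it is not totally geodesic, then $R<\infty$, and so $H>0$. Otherwise it is a single (half-)hyperplane, and the spacetime origin is a regular point with $R=\infty$. By continuity of $R$, the original flow is then flat.
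\end{proof}

\begin{lemma}[strict monotonicity]\label{lem_strict}
Let $(\KK^j,\LL^j)$ be a sequence as in Proposition \ref{prop_blowup}, with fixed angle, whose limit is asymptotically mean-convex. Call $h>0$ \emph{free} if there are $h_j\to h$ such that, for each $\varrho$ and all large $j$, the $j$-th flow has no crossing of length $h_j$ in $P^-(0,\varrho)$. Then the limit has no crossing of free length in $\{t\leq0\}$. If every $h$ is free, then $H>0$ at all its regular points with $t\leq0$.
\end{lemma}

\begin{proof}
Fix $h_0$, and let $\ell$ be as in Proposition \ref{prop_avoid}. There are arbitrarily large $\varrho$ such that the limit is regular with $H>0$ in $\bar B_{2\ell\varrho}\times[-2\varrho^2,-\varrho^2]$. Fix such a $\varrho>\sqrt{h_0}$. Since the speed is bounded below on this compact set, there is a $c_1>0$ with
\begin{equation}
\dist(K_{-\varrho^2}\cap\bar B_{\ell\varrho},L_{-\varrho^2-h}\cap\bar B_{\ell\varrho})\geq c_1h\qquad\text{for }0<h\leq h_0.
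\end{equation}
Let $h\leq h_0$ be free. For large $j$, Proposition \ref{prop_avoid}(ii) applies at scale $\varrho$ to $\KK^j$ and the time translate of $\LL^j$ by $h_j$. It gives
\begin{equation}\label{eq_gap}
\dist(K^j_t\cap B_\varrho,L^j_{t-h_j}\cap B_\varrho)\geq c_2h\qquad\text{for }-\varrho^2<t\leq0,
\end{equation}
with $c_2>0$ independent of $h$ and $j$. Now let $x\in K_t$ and $y\in L_{t-h}$. By Proposition \ref{prop_avoid}(i), for small $\tau>0$ and large $j$, these points lie within $2\ell\sqrt\tau$ of $K^j_{t-\tau}$ and $L^j_{t-\tau-h_j}$, respectively. Hence \eqref{eq_gap} also holds for the limit. This proves the first assertion, and the second follows by letting $h\to0$.
\end{proof}

\begin{definition}[monotone limit flows]
A limit flow is \emph{monotone} if it has no crossing in $\{t\leq0\}$, and each compact subset of $\HH$ is disjoint from $L_t$ for all sufficiently negative $t$.
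\end{definition}

At regular points with $t\leq0$, a monotone limit flow has $H\geq0$ and $R<\infty$. On a shrinker with $H>0$ we have $x\cdot\nu=2H>0$, so $S$ is strictly star-shaped, with the origin in its relative interior. Consequently, an asymptotically mean-convex limit flow without crossings in $\{t\leq0\}$ is monotone. So is any limit flow that equals $\{\sqrt{-t}\,S\}$ for $t<0$, where crossings based at time $0$ are excluded by Proposition \ref{prop_avoid}(i).

We now use the following known result. Let $C$ be an embedded minimal hypercone of dimension $3$ or $4$, smooth away from its vertex, which lies in Euclidean space, or in a half-space with constant contact angle $\theta\in(0,\pi)$. Suppose that $C$ is stable, namely
\begin{equation}\label{eq_stable}
\int_C\left(|\nabla f|^2-|A|^2f^2\right)-\cot\theta\int_{\partial C}A(\nn,\nn)f^2\geq0
\end{equation}
for all $f$ with compact support away from the vertex. Then $C$ is totally geodesic. This is due to Simons \cite{Simons} if there is no boundary. With boundary, it is proved in \cite[Section 3]{CEL} in dimension $3$, and in \cite[Theorem 1.16]{WZ} in dimension $4$.

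\begin{proposition}[speed estimate]\label{prop_speed}
For $n\leq4$ there is an $\eps=\eps(n,\theta,\Lambda)>0$ such that every monotone limit flow satisfies $HR>\eps$ at all regular points with $t\leq0$.
\end{proposition}

\begin{proof}
Let $\FF$ be the set of all limits of monotone limit flows. It is closed under taking blowdowns, and tangent flows at times $t\leq0$.

\begin{claim}[stability]\label{claim_stable}
If a flow in $\FF$ is static for $t<0$, then its regular part is stable.
\end{claim}

\begin{proof}
Write $\mathcal J=\Delta+|A|^2$ and $\mathcal B=\partial_\nn-\cot\theta\,A(\nn,\nn)$. Suppose \eqref{eq_stable} fails on a relatively compact connected domain $U$ of the regular part. We may assume that the relative boundary of $U$ is a regular level set $\{b=0\}$ transverse to the wall. Decrease the coefficient $\cot\theta\,A(\nn,\nn)$ slightly, and take the first eigenfunction $f$ with Dirichlet condition on $\{b=0\}$. Then $f>0$ and $\mathcal Jf>0$ in $U$, and $\mathcal Bf<0$ on the wall. For $k_2\gg k_1\gg1$, the function $\phi=\exp(-k_1d-k_2b^2)$ satisfies $\mathcal J\phi<0$ and $\mathcal B\phi>0$ near $\{b=0\}$ (omit $d$ if there is no wall). So for small $a>0$ the function $g=f-a\phi$ is positive somewhere, negative on $\{b=0\}$, and satisfies $\mathcal Jg>0$ and $\mathcal Bg<0$. Choose $a'>0$ such that $\{g\geq-a'\}$ is compact in $U$.

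Let $V$ be a vector field along $U$ with $V\cdot\nu=1$, equal to $\nu+\cot\theta\,\nn$ at contact points, where it is thus tangent to the wall. For small $\delta>0$, consider
\begin{equation}
Q=\{x+uV(x)\,:\,x\in U,\ -\delta a'\leq u\leq\delta g(x)\}.
\end{equation}
The top face $\{u=\delta g\}$ satisfies
\begin{equation}\label{eq_top}
\begin{gathered}
H=-\delta\mathcal Jg+O(\delta^2)<0,\\
\nu\cdot N-\cos\theta=\delta\sin\theta\,\mathcal Bg+O(\delta^2)<0\quad\text{on the wall}.
\end{gathered}
\end{equation}
Now take a monotone limit flow $(\KK,\LL)$ very close to the static one. Then $L_{-1}$ meets $Q$, but not its bottom face $\{u=-\delta a'\}$. As there are no crossings, $L_t$ misses the bottom face for all $t\leq-1$. Since $L_t\cap Q=\emptyset$ for $t\ll0$, there is a first time at which $L_t$ meets $Q$. By Proposition \ref{prop_avoid}(i), it does so on the top face. In view of \eqref{eq_top}, the test function $\delta g-u$ then contradicts the fact that $\LL$ is a $(\pi-\theta)$-subsolution.
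\end{proof}

Next, $\FF$ contains no singular static cone. Otherwise, choose one that is invariant under as many translations as possible. It has the form $C\times\RR^l$, where $C$ is singular only at its vertex. If $C$ is a union of rays in a plane, then their number is even, since the phases alternate, and less than four, since $\Lambda<2$. By stationarity, $C$ is a line. In all other cases, $C$ is a union of hyperplanes or half-hyperplanes. This is clear if $\dim C\leq2$, and follows from Claim \ref{claim_stable} and the quoted result if $\dim C\in\{3,4\}$. Each of them contributes $1$ to the density, so there is only one. By Proposition \ref{prop_reg} the vertex is regular, a contradiction.

Suppose now that the proposition fails. After recentering and rescaling, a sequence of monotone limit flows converges to a flow in $\FF$ with $R(0)=1$ and $H(0)=0$. By the previous paragraph, a blowdown of this flow is a smooth shrinker $\Sigma$ with $H\geq0$. It is not a (half-)hyperplane, since $R(0)<\infty$. We have $\mathcal JH=\frac12(H+x\cdot\nabla H)$ and $\mathcal BH=0$. By the strong maximum principle and Hopf's lemma, each component of $\Sigma$ either has $H>0$, or has $x\cdot\nu\equiv0$ and is a (half-)hyperplane $\Sigma_0$ through the origin.

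Suppose there is such a component $\Sigma_0$. Then $\Sigma$ has a nonempty part $\Sigma'$ on one side of $\Sigma_0$, which is itself a shrinker. If there is no wall, then $\Theta(\Sigma)\geq1+\Theta(\Sigma')\geq2$. If there is a wall, then $\Theta(\Sigma')\geq1+\sigma$ by the monotonicity formula. At most $\sigma$ of this comes from the half of the wall on the other side of $\Sigma_0$, and $\Sigma_0$ contributes $1$, so again $\Theta(\Sigma)\geq2$. This is impossible. Hence $H>0$ on $\Sigma$, and Lemma \ref{lem_strict} gives $H(0)>0$, a contradiction.
\end{proof}

Call a monotone limit flow \emph{$\eps$-critical} if it satisfies \eqref{eq_large}, $R(0)=1$ and $H(0)\leq\eps$. For $n\leq4$ and small $\eps$, such flows are excluded by Proposition \ref{prop_speed}. In higher dimensions we use the theorem of Bamler-Lai \cite{BL1,BL2}. It implies that an ancient unit-regular integral Brakke flow in $\RR^{n+2}$, one of whose blowdowns is a round cylinder of multiplicity one, satisfies $|H|R\geq c_n$ at all regular points, for a dimensional constant $c_n>0$. This consequence is also recorded in \cite[Section 2.2]{BH1}.

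\begin{proposition}[almost orthogonal contact]\label{prop_near}
Let $\Lambda=7/4$ and $\eps=c_n/2$. There is an $\eta_n>0$ such that no $\eps$-critical flow has $\HH=\RR^{n+1}$ or $|\theta-\pi/2|<\eta_n$.
\end{proposition}

\begin{proof}
Otherwise Proposition \ref{prop_blowup} yields a limit flow, with $\HH=\RR^{n+1}$ or $\theta=\pi/2$, that satisfies \eqref{eq_large}, $R(0)=1$ and $0\leq H(0)\leq\eps$. Its product with a line, doubled if there is a wall, is an integral Brakke flow, and is unit-regular by Proposition \ref{prop_reg}. By Lemma \ref{lem_blowdown}, it has a blowdown that is a smooth embedded shrinker with $H>0$ and multiplicity one. This is a round cylinder by \cite[Theorem 10.1]{CM}. Hence $H(0)\geq c_n$, a contradiction.
\end{proof}

\subsection{Proof of the mean-convex neighborhood theorem}
Let $X_0$ be as in Theorem \ref{thm_mcn}. In case (a), fix $\Lambda\in(\Theta(\Sigma),2)$ and take $\eps$ from Proposition \ref{prop_speed}. In case (b), take $\Lambda=7/4$ and $\eps=c_n/2$. By Proposition \ref{prop_caps}, we can decrease $\eta_n$ so that all shrinking cylinders in question have $\Theta<\Lambda$ and $HR>\eps$.

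Passing to a subsequence, the rescalings in Definition \ref{def_type} converge to a limit flow $\mathcal T$, which is monotone. In both cases we have:
\begin{enumerate}[(I)]
\item $\mathcal T$ satisfies $HR>\eps$ at all regular points with $t\leq0$.
\item No blowup limit with centers converging to $X_0$ is $\eps$-critical.
\end{enumerate}
For (I) in case (b), note that a shrinking cylinder has no regular point at time $0$.

A \emph{defect of size $r$} is either a crossing of length $r^2$, or a regular point $X$ with $R(X)=r$ and $H(X)R(X)\leq\eps$. In the second case we say that it is based at $X$. We prove Theorem \ref{thm_mcn} in the following stronger form, which includes Theorem \ref{thm_structure}(i).

\begin{theorem*}[mean-convex neighborhoods]
Under the assumptions of Theorem \ref{thm_mcn}, some neighborhood $P(X_0,\delta)$ contains no defect.
\end{theorem*}

\begin{proof}
The main step is to show that defects grow backwards in time.

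\begin{claim}[doubling]\label{claim_double}
There is a $J<\infty$ such that for every defect of size $r\leq J^{-2}$, based at a point $X\in P(X_0,1/J)$, the set $P^-(X,Jr)$ contains a defect of size at least $2r$.
\end{claim}

\begin{proof}
Suppose not. Then there is a blowup sequence $(\KK^j,\LL^j)$ with a defect of size $1$ based at the origin, and with no defect of size at least $2$ in $P^-(0,j)$. For $\varrho<j$, let $h_j(\varrho)\in[0,4]$ be the maximal length of a crossing in the closure of $P^-(0,\varrho)$, or $0$ if there is none. We first show that
\begin{equation}\label{eq_short}
\lim_{j\to\infty}h_j(\varrho)=0\qquad\text{for every }\varrho.
\end{equation}
Assume instead that $h_j(\varrho_0)$ is bounded below along a subsequence. Since $h_j$ is nondecreasing and bounded, there are $\varrho_j\in[\varrho_0,j/2]$ with $h_j(\varrho_j+\sqrt j)-h_j(\varrho_j)\to0$. We may assume $h_j(\varrho_j)\to h>0$. Recenter at the base point of a crossing that realizes $h_j(\varrho_j)$, and pass to a limit flow. It has the crossing $\{0\}\times[-h,0]$, and it satisfies \eqref{eq_large} by continuity of $R$. In $P^-(0,\sqrt j)$, the recentered flows have no crossing longer than $h+o(1)$, so $h$ is free. By Lemma \ref{lem_strict} the limit is not asymptotically mean-convex, and so by Lemma \ref{lem_blowdown} it is flat. For large $j$, all points of $\MM^j$ on our crossing therefore have $R>2$. They are not defects, so they have $H>0$. This is impossible for a crossing, and \eqref{eq_short} follows.

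We return to the original sequence. By \eqref{eq_short}, for large $j$ the defect at the origin is a regular point. So a subsequential limit has $R(0)=1$ and $H(0)\leq\eps$, and satisfies \eqref{eq_large}. It is not flat, and hence asymptotically mean-convex by Lemma \ref{lem_blowdown}. Every $h>0$ is free by \eqref{eq_short}, so the limit is monotone by Lemma \ref{lem_strict}. Thus it is $\eps$-critical, contrary to (II).
\end{proof}

Suppose now that for each $i$ there is a defect in $P(X_0,(i\lambda_i)^{-1})$, based at $X_i$. Apply Claim \ref{claim_double} repeatedly, and stop as soon as the size is at least $\lambda_i^{-1}$. The sizes before the last one sum to at most $2\lambda_i^{-1}$. So for large $i$ the claim applies at each step, and the last defect lies in $P^-(X_i,2J\lambda_i^{-1})$. We dilate by $\lambda_i$ about $X_0$ and pass to the limit. Then $\mathcal T$ has a crossing of length at least $1$ in $\{t\leq0\}$, or a point with $t\leq0$, $1\leq R<\infty$ and $HR\leq\eps$. The former contradicts the monotonicity of $\mathcal T$, and the latter contradicts (I).
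\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_structure}(ii)]
Let $X$ be a singular point near $X_0$. By Proposition \ref{prop_blowup} and the theorem just proved, every sequence of dilates about $X$ subconverges to a limit flow that satisfies \eqref{eq_large}. This flow is not flat, and for $t<0$ it coincides with its blowdowns. By Lemma \ref{lem_blowdown} it is a smooth shrinker with $H>0$. Its density is at most $\Lambda$, and the convergence is smooth with multiplicity one for $t<0$.
\end{proof}

\section{Uniqueness of capillary flow through singularities}

In this section $n$ and $\theta$ are arbitrary. We will use that the boundary condition in \eqref{eq_ls} can be written as
\begin{equation}\label{eq_bc}
\partial_Nf+\cot\theta\,|\nabla^{\partial\Omega}f|=0.
\end{equation}

\subsection{A defining function with exact contact angle}
As in \cite{HW,BH1}, we glue the arrival time near the singular set to a smooth defining function elsewhere. We then correct the result along the wall.

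\begin{lemma}[defining function]\label{lem_defining}
Suppose each singular point at time $T>0$ has a mean-convex or mean-concave neighborhood. Then there are $\tau>0$, relatively open sets $V_1,V_2\subset\bar\Omega$ with union $V$, and a continuous function $f$ on $\bar V\times[T-2\tau,T+2\tau]$, such that on this time interval:
\begin{enumerate}[(i)]
\item $M_t\subset V$, and over $\bar V$ we have $\KK=\{f\geq0\}$ and $\LL=\{f\leq0\}$.
\item On each component of $V_1$, $f$ has the form $\pm(u(x)-t)$.
\item On $\bar V_2$, the flow is regular, $f$ is smooth with $Df\neq0$, and \eqref{eq_bc} holds on the wall.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a point of $M_T$ in a mean-convex neighborhood. It lies outside $L_t$ at slightly earlier times and outside $K_t$ at slightly later times. Hence every nearby point $x$ lies on $M_t$ for exactly one time $t=u(x)$ near $T$. The function $u$ is continuous, since $\MM$ is closed, and locally $\KK=\{u\geq t\}$ and $\LL=\{u\leq t\}$. At regular points of the neighborhood we have $H>0$, since otherwise the strong maximum principle or Hopf's lemma would make the flow locally static, producing a crossing. Near these points $u-t$ is smooth with nonzero gradient. It satisfies \eqref{eq_bc}, since its level sets are time translates of $\MM$. In mean-concave neighborhoods the same holds for $t-u$. No point has neighborhoods of both kinds.

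Let $Z$ be the compact singular set at time $T$. A partition of unity gives a defining function $f_0$ near $M_T\times\{T\}$, which equals $\pm(u-t)$ near $Z$, and is smooth with $Df_0\neq0$ near all other points. The left side of \eqref{eq_bc} for $f_0$ vanishes at the regular contact points, where $\nabla^{\partial\Omega}f_0\neq0$. Near them it therefore equals $-gf_0$ for a smooth function $g$ on the wall, and $g=0$ near $Z$. Extend $g$ smoothly, so that it still vanishes near $Z$ and is supported in a layer along the wall so thin that $|gd|<1/2$. Then $f=(1+gd)f_0$ satisfies \eqref{eq_bc}. By compactness, we can choose $V_1$, $V_2$ and $\tau$ as asserted.
\end{proof}

\subsection{Proof of the nonfattening theorem}

\begin{proof}[Proof of Theorem \ref{thm_nonfat}]
Let $0<T\leq T_{\mathrm{disc}}$, and take $f$ from Lemma \ref{lem_defining}. On $\bar V_2$, the smooth function $f_t-|Df|\Div(Df/|Df|)$ vanishes where $f=0$, so its absolute value is at most $\alpha|f|$ for some $\alpha>0$. For small $s>0$ and $|t-T|\leq\tau$, consider
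\begin{equation}
\KK^s=\{(x,t)\in\KK\,:\,x\notin V\ \text{ or }\ f(x,t)\geq se^{\alpha t}\}.
\end{equation}
We claim that $\KK^s$ is a $\theta$-subsolution. Since $|f|$ is bounded below on the relative boundary of $V$, this set agrees with $\KK$ near $\bar\Omega\setminus V$. Over $V_2$ it is a superlevel set of $e^{-\alpha t}f$, which is a classical subsolution of \eqref{eq_ls} where it is positive. Over $V_1$, fix a time $t_1$. The set $\{f\geq se^{\alpha t_1}\}$ is locally a time translate of $\KK$. It is contained in $\KK^s$ for $t\leq t_1$, and agrees with $\KK^s$ at time $t_1$. So a test function for $\KK^s$ at time $t_1$ is also one for this translate, and \eqref{eq_sub1} or \eqref{eq_sub2} holds. This proves the claim.

At time $T-\tau<T_{\mathrm{disc}}$, the slice of $\KK^s$ is a compact subset of $K_{T-\tau}\setminus M_{T-\tau}=\{v(\cdot,T-\tau)>0\}$. So $v\geq c_s>0$ on it. Comparing the subsolution $c_s1_{\KK^s}$ with the solution $\max\{v,0\}$, we get $v\geq c_s$ on $\KK^s$ for $|t-T|<\tau$. Letting $s\to0$ shows that, for these times,
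\begin{equation}
\{v>0\}=\KK\setminus\MM\qquad\text{and}\qquad\{v=0\}=\MM.
\end{equation}
Every point of $\MM$ is a limit of points with $f>0$, so also $\partial\KK'=\MM$. Thus the three flows agree, and $T_{\mathrm{disc}}\geq T+\tau$.

Finally, apply the same construction, with $V_1=\emptyset$ and starting at time $0$, to the smooth flow issuing from $K$ and to its complement. It shows that for a short time $v$ is positive on one side of this flow and negative on the other. Hence $T_{\mathrm{disc}}>0$.
\end{proof}

\end{document}
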